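# Consistency capacity of large echo state networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the consistency capacity of Gaussian echo state networks with $N$ nodes and $M$ input channels in the limit of large size. One formula gives the outcome of the replica experiments in the ordered, critical and chaotic regimes. It holds for $M\propto N$ and for $M^k\ll N\ll M^{k+1}$. In the second case the interaction orders up to $k$ carry a vanishing share of the capacity, and the total capacity of a chaotic reservoir forms a staircase in $\log M/\log N$. We also obtain the sharp decay of the consistency memory profile, which is $\tau^{-2}$ at the edge of chaos. No interpolation between first-order profiles with a fixed coefficient reproduces this profile.

## I. Introduction

A reservoir computer applies a trained linear readout to a driven nonlinear system, such as an echo state network (ESN [1]). The part of the response that is determined by the drive can be measured by repeating the drive and correlating the responses [2,3]. Jüngling, Lymburn and Small [4] repeated only selected channels or time steps. This gave a hierarchy of capacities and a memory profile that persists in the chaotic regime. Their values come from simulations. Since the hierarchy requires exponentially many experiments, they approximated the profile by an interpolation.

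Several theories address parts of this problem. Mean-field theory gives linear memory curves for small readouts [5,6], and correlations between readout nodes were included in Ref. [7]. Jeanfavre, Marković and Haack [8] compute graded versions of the information processing capacity [9] exactly for state-affine systems, a class that excludes the tanh ESN. Clark [10], following an ansatz of Shen and Hu and concurrently with Wakhloo, used the cavity method to show that a nonlinear random network has the covariance of a linear one. There, each node has its own independent drive. Zavatone-Veth [11] found the covariance spectrum of the linear network in discrete time. None of these works determines the hierarchy of a nonlinear ESN with all nodes read out.

In this work we derive that hierarchy, with proofs, for dense Gaussian networks without bias. We include the case of far fewer channels than nodes, where the equivalent linear network depends on how $M$ scales with $N$. An analogous dependence is known for regression with one layer of random features [12].

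Section II defines the experiments, and Section III states the capacity formula. Section IV resolves it over channels and Section V over time. We conclude in Sec. VI. The longer proofs are in the appendices.

## II. Replica experiments and capacity

The reservoir evolves for $t=1,\dots,T$ according to

$$x(t)=\tanh h(t),\qquad h(t)=Wx(t-1)+Vu(t).$$

The weights are independent, with $W_{ij}\sim\mathcal N(0,\rho^2/N)$, $V_{im}\sim\mathcal N(0,\kappa^2/M)$ and $\rho,\kappa>0$. The inputs $u_m(t)$ are i.i.d., bounded and symmetric, with unit variance. Let $Z$ be a standard Gaussian variable, and let $Q$ be the unique positive solution of

$$Q=\kappa^2+\rho^2\,\mathbb E\tanh^2(\sqrt Q Z).$$

A run starts from $h(0)=\sqrt Q\,z$, where $z$ is a standard Gaussian vector.

An experiment $S$ selects a set $S_j$ of channels at each lag $j$. The replica $x'$ shares the values $u_m(T-j)$ with $m\in S_j$. Its other inputs and its initial condition are drawn independently. By symmetry the states have zero mean. At fixed weights, let $C$ be the covariance of $x(T)$, and $C_S$ its cross-covariance with $x'(T)$. The capacity of Ref. [4], with regularization $\lambda\ge0$, is

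$$\Theta_S=\operatorname{Tr}\big[(C+\lambda)^{-1}C_S\big],$$

with a pseudoinverse for $\lambda=0$. Repeating all inputs gives the total capacity $\Theta_0$.

We use the projection form of capacity [8,9]. Let $\mathcal H$ be the space of square-integrable functions of $\xi=(z,u)$. Regard $X=(x_1(T),\dots,x_N(T))$ as an operator $\mathbb R^N\to\mathcal H$, and write $\mathsf E_S$ for conditional expectation given the repeated inputs. Then $C=X^*X$ and $C_S=X^*\mathsf E_SX$, so

$$\Theta_S=\operatorname{Tr}[\mathsf E_S\Lambda(X)],\qquad \Lambda(X)=XX^*(XX^*+\lambda)^{-1}. \tag{1}$$

The differential capacities $\Delta_I$ are defined by $\Theta_S=\sum_{I\subset S}\Delta_I$, where the sets consist of channels or of lags. They are the traces of $\Lambda(X)$ over the subspaces of the Hoeffding decomposition [13]. Hence they are nonnegative and sum to $\Theta_0\le N$.

We consider two regimes as $N\to\infty$:

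- **(A)** $M/N\to\mu\in(0,\infty)$. Here we set $k=1$.
- **(B)** $M^k/N\to0$ and $N/M^{k+1}\to0$ for an integer $k\ge1$. Here we set $\mu=0$.

The washout time $T$ tends to infinity after $N$. For a function $G$ of the weights, $G\to g$ means

$$\lim_{T\to\infty}\limsup_{N\to\infty}\mathbb E|G-g|=0. \tag{2}$$

## III. Consistency capacity of large ESN

### A. Correlation between replicas

For standard Gaussian variables $Z,Z'$ with correlation $c$, define

$$F(c)=\mathbb E[\tanh(\sqrt QZ)\tanh(\sqrt QZ')],\qquad a=\mathbb E\tanh'(\sqrt QZ).$$

The Hermite expansion gives $F(c)=\sum_{n\text{ odd}}F_nc^n$, with $F_n\ge0$ and $F_1=a^2Q$. We have $F_3>0$ because $\tanh'$ decreases with $|h|$. Infinitely many $F_n$ are positive because $\tanh$ is not a polynomial. The function $F$ is smooth on $[-1,1]$. Put

$$R(c)=F(c)-a^2Qc,\qquad f(c)=\frac{\rho^2F(c)}{Q},\qquad p=\frac{\kappa^2}{Q},\qquad r=f'(0)=\rho^2a^2.$$

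Then $p+f(1)=1$ and $r<1$. For $\mathbf q=(q_0,q_1,\dots)$ with entries in $[0,1]$, consider

$$c_j=p\,q_j+f(c_{j+1}). \tag{3}$$

Let $c_j^T(\mathbf q)$ be the solution with $c_T^T=0$. As $T\to\infty$ it increases to a power series $c_j(\mathbf q)$ with nonnegative coefficients. The subscripts $>k$ and $\le k$ will select monomials by their total degree.

Equation (3) is the usual mean-field correlation map [14]. It also describes a Galton–Watson tree with offspring generating function $p+f$, as in the theory of compositional kernels [15].

For constant $q_j=q$, the series $c_j=c(q)$ is the least solution of $c=pq+f(c)$. Lagrange inversion gives

$$R(c(q))=\sum_\omega w_\omega q^\omega,\qquad w_\omega=\frac{p^\omega}{\omega}\,[c^{\omega-1}]\,\frac{R'(c)}{(1-f(c)/c)^{\omega}}.$$

Since $F_3>0$, the coefficient $w_\omega$ is positive exactly for odd $\omega\ge3$.

Let $c_*=c(1)$ and $\chi=f'(c_*)$. We call the reservoir ordered, critical or chaotic according as $f'(1)=\rho^2\mathbb E\tanh'(\sqrt QZ)^2$ is below, equal to or above one. This is the mean-field classification [6,16]. By strict convexity, $c_*<1$ exactly in the chaotic regime. Also $r<\chi\le1$, with $\chi=1$ exactly at criticality.

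### B. Capacity formula

Define

$$d=R(1)-\sum_{\omega\le k}w_\omega>0,\qquad \ell_j=\frac{\mu\,a^2\kappa^2n_j}{\mu+a^2\kappa^2n_j}.$$

The weights $n_j$ are generated from a single number $n_0>0$ by

$$Y_0=\lambda n_0,\qquad Y_{j+1}=Y_j+\ell_j+d\,n_j,\qquad n_{j+1}=r\,Y_{j+1}n_j. \tag{4}$$

**Theorem 1.** *Assume (A) or (B), and let $\lambda\ge0$. There is exactly one $n_0>0$ for which $Y_j\to1$. With this choice, every sequence of experiments with $|S_j|/M\to q_j$ for each $j$ satisfies*

$$\frac{\Theta_S}{N}\to\theta(\mathbf q)=\sum_{j\ge0}\Big[\ell_j\,q_j+n_j\,R\big(c_j(\mathbf q)\big)_{>k}\Big]. \tag{5}$$

The proof is in Apps. A and B. It splits each activation into a linear part and a residual, as in Ref. [10]. Up to a small error, the components of the residual that involve at most $k$ input values span $O(M^k)$ dimensions. In regime (B) they therefore contribute $o(N)$ after whitening, whatever their variance. The other components act as isotropic noise of variance $d$, and $n_j$ is the weight of the noise injected at lag $j$.

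For $\mu=0$, the number $n_0$ is, after rescaling, the Stieltjes transform studied in Ref. [11].

## IV. Capacity for multiple input channels

### A. Distribution over orders

Let $\Delta^{(\omega)}$ be the sum of $\Delta_I$ over all sets of $\omega$ channels. Write $\ell=\sum_j\ell_j$ and $\nu=\sum_jn_j$, so that $\lambda n_0+\ell+d\nu=1$.

**Corollary 2.** *Under the assumptions of Theorem 1,*

$$\frac{\Delta^{(\omega)}}N\to\begin{cases}\ell,&\omega=1,\\ 0,&2\le\omega\le k,\\ \nu\,w_\omega,&\omega>k,\end{cases}$$

*and*

$$\frac{\Theta_0}N\to\theta_0=1-\lambda n_0-\nu\,[R(1)-R(c_*)]. \tag{6}$$

*Proof.* Repeat each channel independently with probability $q$. Averaged over this choice, the capacity is $\sum_\omega\Delta^{(\omega)}q^\omega$. The repeated fraction concentrates at $q$, so Theorem 1 gives

$$N^{-1}\sum_\omega\Delta^{(\omega)}q^\omega\to\ell q+\nu\sum_{\omega>k}w_\omega q^\omega .$$

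The coefficients on the left are nonnegative with sum at most one, so convergence on $[0,1]$ implies their convergence. Setting $q=1$ gives Eq. (6). ∎

Ref. [4] observed that the higher orders tend to follow a common shape. In the present model that shape is $w_\omega$. The ratio $\mu$ and the regularization change only its prefactor.

### B. Total capacity

For $\lambda=0$, Eq. (6) shows that $\theta_0=1$ exactly when the reservoir is not chaotic. In regime (B) it becomes

$$\theta_0=\frac{\sum_{\omega>k}w_\omega}{\sum_{\omega>k}w_\omega+R(1)-R(c_*)} .$$

Take $M=\lfloor N^\gamma\rfloor$ with $0<\gamma<1$ and $1/\gamma$ not an integer, so that $k=\lfloor1/\gamma\rfloor$. In a chaotic reservoir, $\theta_0$ is then a step function of $\gamma$. It jumps at $\gamma=1/3,1/5,1/7,\dots$ and tends to zero as $\gamma\to0$.

The correlation $F(c_*)/F(1)$ between the replicas of a single node is the same on all steps. Reservoirs with the same single-node consistency can thus have very different capacities.

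## V. Consistency memory profile

We now repeat, at each lag, either the whole input vector or none of it. Ref. [4] defines three profiles from the differential capacities of sets $I$ of lags:

$$\Theta(\tau)=\Delta_{\{\tau\}},\qquad\overline\Theta(\tau)=\sum_{I\ni\tau}\Delta_I,\qquad\Phi(\tau)=\sum_{I\ni\tau}\frac{\Delta_I}{|I|}.$$

The balanced profile $\Phi$ is a Shapley value [17].

Let $v(I)$ be the total coefficient of those monomials of $\theta(\mathbf q)$ whose set of variables is $I$. Theorem 1 and Möbius inversion give $\Delta_I/N\to v(I)$. The terms are nonnegative and their total converges to $\sum_Iv(I)=\theta_0$, so the convergence holds in $\ell^1$. The three profiles, divided by $N$, therefore converge to the corresponding sums of $v(I)$. We denote these limits by $\theta_1(\tau)$, $\bar\theta(\tau)$ and $\varphi(\tau)$.

**Theorem 3.** *In regimes (A) and (B), for every $\lambda\ge0$, the following estimates hold for large $\tau$, from above and below up to positive constant factors.*

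| Dynamics | $\theta_1(\tau)$ | $\bar\theta(\tau)$ | $\varphi(\tau)$ |
|---|---|---|---|
| ordered or chaotic | $r^\tau$ | $\chi^\tau$ | $\chi^\tau/\tau$ |
| critical | $r^\tau$ | $1/\tau$ | $1/\tau^2$ |

The proof is in App. C. In the ordered regime $\chi=f'(1)$, which is the squared mean-field Lyapunov multiplier. In the chaotic regime that multiplier exceeds one, but memory still fades at the rate $\chi<1$. The same rate governs the convergence of correlations in deep networks [14]. The first-order profile decays strictly faster in every regime and shows no critical slowing down.

The approximation in Ref. [4] is $\Phi\approx\Theta+\beta(\overline\Theta-\Theta)$, with $\beta$ independent of the lag. Theorem 3 gives

$$\frac{\varphi(\tau)-\theta_1(\tau)}{\bar\theta(\tau)-\theta_1(\tau)}\asymp\frac1\tau .$$

Thus any fixed $\beta>0$ overestimates the tail by a factor of order $\tau$, while $\beta=0$ gives the wrong exponential rate. This does not conflict with the agreement reported in Ref. [4] for small networks and short windows.

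## VI. Conclusion

For large Gaussian ESN, Eqs. (3)–(5) replace the exponentially large set of replica experiments. They give the distribution of capacity over interaction orders, its dependence on the number of channels, and the decay of nonlinear memory on both sides of the edge of chaos.

We have not treated biases, sparse weights, fixed $M$, or the boundary scalings $N\asymp M^k$ with $k\ge2$. The limits are taken in the order (2). For $\rho<1/2$ the results also hold for the stationary response at finite $N$ (App. B). We do not prove this interchange for larger gain.

## Appendix A: Covariance of the residuals

Here $T$ is fixed and $N\to\infty$. Constants may depend on $T$ and on the parameters, and a star denotes the adjoint. We regard $N$-tuples in $\mathcal H$ as operators, as in Sec. II, and write $|X|$ for the Hilbert–Schmidt norm.

Let $\psi(h)=\tanh h-ah$ and $y(t)=\psi(h(t))$. Under $\mathcal N(0,Q)$ we have $\mathbb E\psi=\mathbb E\psi'=0$, and the correlation function of $\psi$ is $R$. Let $P$ project onto the Hoeffding components that involve at most $k$ input values and do not involve $z$. Put $\Pi=1-P$. With $j=T-t$, define

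$$e_t[\mathsf E_S\Pi]=R(c^T_j(\mathbf q))_{>k},\qquad e_t[\Pi]=R(1)-R(c_j^T(\mathbf q))_{\le k}\big|_{\mathbf q=\mathbf 1}.$$

**Lemma 4.** *Let $1\le s,t\le T$.*

*(i) For $B=\Pi$ and for $B=\mathsf E_S\Pi$,*

$$\mathbb E\,\big\|y(t)^*By(s)-\delta_{ts}\,e_t[B]\,\mathbf I\big\|_F^2=o(N).$$

*(ii) There is a subspace $\mathcal D\subset\operatorname{Ran}P$ of dimension $o(N)$ with $\mathbb E|(P-P_{\mathcal D})y(t)|^2=o(N)$. In regime (A) it can be taken to be $\{0\}$. In regime (B) it contains all the inputs.*

*Proof.* **Step 1: Gaussian representation.** We use Gaussian conditioning [18]. Take at most four runs $\alpha$ with prescribed inputs and independent initial conditions. For $t\ge1$ we have $h^\alpha(t)=J\zeta^{\alpha t}$, where $J$ is a standard Gaussian matrix and

$$\zeta^{\alpha t}=\big(\rho\,x^\alpha(t-1)/\sqrt N,\ \kappa\,u^\alpha(t)/\sqrt M\big).$$

Orthonormalize these vectors in order of time, choosing any new direction if a remainder vanishes. Each direction is determined by the initial conditions and by the images under $J$ of the earlier directions. Its own image is therefore a fresh standard Gaussian vector.

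Consequently, the fields $h_i=(h_i^\alpha(t))_{\alpha,t}$ of node $i$ satisfy exactly $h_i=Lg_i$, with i.i.d. standard Gaussian vectors $g_i$. The matrix $L$ is a Cholesky factor of the matrix $\Gamma$ with entries

$$\Gamma_{\alpha t,\beta s}=\frac{\rho^2}N\,x^\alpha(t-1)\cdot x^\beta(s-1)+\frac{\kappa^2}M\,u^\alpha(t)\cdot u^\beta(s),\qquad s,t\ge1.$$

The block of $\Gamma$ at time zero is $Q\mathbf I$, with zero cross blocks. Both $\Gamma$ and $L$ are bounded.

Define $\Gamma^\circ$ recursively by replacing each average over nodes with the expectation for a Gaussian vector $h^\circ$ of covariance $\Gamma^\circ$. It is a continuous function of the input overlaps $u^\alpha(t)\cdot u^\beta(s)/M$. Let $L^\circ$ be its Cholesky factor. If $\Gamma^\circ\ge\varepsilon\mathbf I$, then

$$(\mathbb E|L-L^\circ|^n)^{1/n}\le C_{n,\varepsilon}N^{-1/2}\quad\text{for every }n. \tag{7}$$

To see this, use induction on time. Replacing $L$ by $L^\circ$ in the earlier fields changes the next block of $\Gamma$ by at most a constant times the earlier error times $N^{-1}\sum_i|g_i|$. What remains is an average of bounded i.i.d. terms, with fluctuations of order $N^{-1/2}$. Finally, $|L-L^\circ|\le C_\varepsilon|\Gamma-\Gamma^\circ|$ for each leading block, by smoothness near $\Gamma^\circ$ and boundedness elsewhere. Hölder's inequality closes the induction.

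**Step 2: Fluctuations of the kernel.** Let $U$ be the Markov operator that redraws $z$ and keeps each input value with probability $1/2$. Call the operators $1$, $U^n$ $(n\ge1)$ and $\mathsf E_SU^n$ $(n\ge0)$ *elementary*. Each describes a coupling of two runs.

Couple $(\xi_1,\xi_2)$ by an elementary $B$ and, independently, $(\xi_3,\xi_4)$ by an elementary $B'$. For the identity the two runs coincide and are listed only once in Step 1.

By Hoeffding's inequality, all input overlaps lie within $M^{-1/5}$ of their means, except with probability $O(e^{-cM^{3/5}})$. This is smaller than every power of $1/N$. Since $|h_i|\le C|g_i|$, the exceptional event is negligible below.

On its complement, $\Gamma^\circ$ converges uniformly. Oddness of $\tanh$ shows by induction that, in the limit, different times and different pairs are uncorrelated. Within a pair, the correlation $c$ at time $t$ is given by Eq. (3) with the fractions of shared inputs. For distinct runs $c<1$, because $c_T^T=0$. The limit matrix is thus positive definite, and Eq. (7) applies. Set $e_t[B]=R(c)$, with $c=1$ for the identity. Then

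$$N^{-1}\mathbb E\operatorname{Tr}[y(t)^*By(t)]=e_t[B]+o(1). \tag{8}$$

For two independent runs define

$$K_t(\xi_1,\xi_3)=\frac1N\sum_i\Psi(h_i),\qquad\Psi(h)=\psi(h_{1t})\psi(h_{3t}).$$

Let $K_t^\circ=\mathbb E\Psi(h^\circ)$, which depends only on the inputs of these two runs, and let $\Xi_t=K_t-K_t^\circ$. The second derivatives of $\Psi$ grow at most linearly. Taylor's formula and Eq. (7) give, in $L^2$,

$$K_t=\frac1N\sum_i\Psi(L^\circ g_i)+\Big\langle L-L^\circ,\ \frac1N\sum_i\nabla\Psi(L^\circ g_i)\,g_i^*\Big\rangle+O(N^{-1}).$$

By Gaussian integration by parts, the second average equals $\mathbb E[\nabla^2\Psi(h^\circ)]L^\circ+O(N^{-1/2})$. This expectation tends to zero, because $h^\circ_{1t}$ and $h^\circ_{3t}$ become independent and $\mathbb E\psi=\mathbb E\psi'=0$. Hence

$$\Xi_t=\frac1N\sum_i\big(\Psi(L^\circ g_i)-K_t^\circ\big)+o(N^{-1/2}).$$

The same expansion holds for $\Xi_s(\xi_2,\xi_4)$, with the same $g_i$. The limiting covariance of the two summands vanishes for $s\ne t$ and factorizes over the two pairs for $s=t$. Therefore

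$$N\,\mathbb E\langle\Xi_t,(B\otimes B')\Xi_s\rangle=\delta_{ts}\,e_t[B]\,e_t[B']+o(1). \tag{9}$$

In particular, $\mathbb E\|\Xi_t\|^2=O(1/N)$.

**Step 3: Projections.** The operator $U$ multiplies a Hoeffding component with $m$ input values by $2^{-m}$, and it annihilates the components that involve $z$. The indicator of $[2^{-k},1]$ is continuous on $\{0,1,\frac12,\frac14,\dots\}$. Thus $P$ is approximated in norm, uniformly in $N$, by polynomials $\pi(U)$ with $\pi(0)=0$.

Equations (8) and (9) extend to linear combinations. They also extend to these norm limits, since $\mathbb E|y(t)|^2=O(N)$ and $\mathbb E\|\Xi_t\|^2=O(1/N)$. Now $e_t[\mathsf E_SU^n]=R(c_j^T(2^{-n}\mathbf q))$, so $\pi(U)$ multiplies the part of degree $m$ by $\pi(2^{-m})$. This gives the stated values of $e_t[\Pi]$ and $e_t[\mathsf E_S\Pi]$, as well as

$$e_t[P]=R(c_j^T(\mathbf q))_{\le k}\big|_{\mathbf q=\mathbf 1}.$$

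**Step 4: The mean kernel.** The kernel $K_t^\circ$ is a function of the variables

$$b_s=\frac{|u(s)|^2}M-1,\qquad b'_s=\frac{|u'(s)|^2}M-1,\qquad o_s=\frac{u(s)\cdot u'(s)}M,\qquad s\le t.$$

It is bounded, and it is smooth near the origin, where the covariances are nondegenerate. Let $K_t^{\rm pol}$ be its Taylor polynomial of degree $k$. Each variable is of order $M^{-1/2}$ in every $L^n$, so

$$\|K_t^\circ-K_t^{\rm pol}\|=O(M^{-(k+1)/2})=o(N^{-1/2}). \tag{10}$$

Let $\mathcal D_0$ be spanned by the products of at most $k$ factors chosen among the $u_m(s)$ and the $b_s$. Then $\mathcal D_0\subset\operatorname{Ran}P$, $\dim\mathcal D_0=O(M^k)$, and $K_t^{\rm pol}\in\mathcal D_0\otimes\mathcal D_0$.

For the operators $B$ in (i), the product $B\otimes B$ annihilates $K_t^{\rm pol}$. Equations (9) and (10) then give

$$N^{-1}\mathbb E\|y(t)^*By(s)\|_F^2=N\,\mathbb E\langle K_t,(B\otimes B)K_s\rangle=\delta_{ts}\,e_t[B]^2+o(1).$$

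Expanding the square in (i) and using Eq. (8) proves (i).

In regime (A) we have $e_t[P]=0$, because $R(c)=O(c^3)$. Equation (8) then gives (ii).

In regime (B) take $\mathcal D=\mathcal D_0$, and view the kernels as operators on $\mathcal H$. By the Cauchy–Schwarz inequality,

$$\mathbb E\big|\operatorname{Tr}P_{\mathcal D}(K_t-K_t^{\rm pol})\big|\le\sqrt{\dim\mathcal D}\;O(N^{-1/2})=o(1).$$

The trace of $K_t^{\rm pol}$ is its mean on the diagonal $\xi=\xi'$, where $b_s,b'_s$ tend to $0$ and $o_s$ tends to $1$. At $b=b'=0$, the kernel $K_t^\circ$ is $R(c_j^T(\mathbf q))$ with $q_i=o_{T-i}$. Hence $\operatorname{Tr}K_t^{\rm pol}=e_t[P]+o(1)$.

It follows that $N^{-1}\mathbb E|P_{\mathcal D}y(t)|^2$ and $N^{-1}\mathbb E|Py(t)|^2$ have the same limit. This proves (ii). ∎

## Appendix B: Proof of Theorem 1

**Reduction to a linear network.** First let $\lambda>0$. For tuples $X,X'$ and $\|B\|\le1$,

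$$\big|\operatorname{Tr}B[\Lambda(X)-\Lambda(X')]\big|\le\min\Big\{2\operatorname{rank}(X-X'),\ \frac{|X-X'|\,(|X|+|X'|)}\lambda\Big\}. \tag{11}$$

Both bounds follow from the resolvent identity. For the first, note that the difference of the two operators $\Lambda$ has norm at most one and rank at most $2\operatorname{rank}(X-X')$.

With $A=aW$, the dynamics give

$$x(T)=\sum_{j<T}A^j\big[aVu(T-j)+y(T-j)\big]+A^Tx(0).$$

The norm $\|A\|$ is bounded with probability tending to one, and so is $\|V\|$ in regime (A). The last term has squared norm $F(1)\|A^T\|_F^2=N(F(1)r^T+o(1))$.

Remove this term and the terms $(P-P_{\mathcal D})y$ by the second bound in (11). In regime (B), then remove all terms with values in $\mathcal D$ by the first bound. At a cost of $O(r^{T/2}/\lambda)+o(1)$ in $\Theta_S/N$, we have replaced $x(T)$ by

$$\tilde X=\sum_{j<T}A^j\big[aVu(T-j)+\Pi y(T-j)\big].$$

Here and below, the terms containing $V$ are absent in regime (B).

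The inputs are orthogonal to $\operatorname{Ran}\Pi$, and $\mathsf E_S$ commutes with $\Pi$. By Lemma 4, the matrices $\tilde X^*\tilde X$ and $\tilde X^*\mathsf E_S\tilde X$ agree, up to $o(\sqrt N)$ in Frobenius norm and in probability, with

$$D=\sum_{j<T}A^j(a^2VV^*+d_j)A^{*j},\qquad D_S=\sum_{j<T}A^j(a^2V_jV_j^*+\epsilon_j)A^{*j}.$$

Here $V_j$ consists of the columns in $S_j$, while $d_j=e_{T-j}[\Pi]$ and $\epsilon_j=e_{T-j}[\mathsf E_S\Pi]$. These errors change the capacity by $o(N)$. It remains to evaluate $N^{-1}\operatorname{Tr}[(D+\lambda)^{-1}D_S]$.

**Weights of the lags.** We use Gaussian asymptotic freeness [19]. The normalized mixed traces of $A$, $A^*$ and $a^2VV^*$ converge in probability to those of a circular element $\mathsf a$ of variance $r$ and a free element $\mathsf b$. Write $\operatorname{tr}$ for the limiting trace. The joint law is invariant under $\mathsf a\mapsto e^{i\phi}\mathsf a$, and every word $w$ satisfies

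$$\operatorname{tr}(w\mathsf a)=r\sum_{w=w_1\mathsf a^*w_2}\operatorname{tr}(w_1)\operatorname{tr}(w_2). \tag{12}$$

These two properties are also the tools of Ref. [11]. Convergence of traces extends to resolvents by polynomial approximation. Equation (12) extends to them by a Neumann series for large $\lambda$, followed by analytic continuation.

Let $\mathsf G$ be the limit of $(D+\lambda)^{-1}$, and put

$$n_j=\operatorname{tr}(\mathsf a^{*j}\mathsf G\mathsf a^j),\qquad m_j=\operatorname{tr}\big(\mathsf G\mathsf a^j(\mathsf b+d_j)\mathsf a^{*j}\big).$$

Then $\lambda n_0+\sum_{j<T}m_j=1$. Apply Eq. (12) to $w=\mathsf a^{*j}\mathsf G\mathsf a^{j-1}$. By phase invariance, only traces with equal numbers of $\mathsf a$ and $\mathsf a^*$ survive.

Among the explicit factors $\mathsf a^*$, only the first contributes, and it gives $n_{j-1}$. Splitting the $i$th summand of $D$ inside $\mathsf G$ gives the terms

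$$-\operatorname{tr}\big(\mathsf a^{*j}\mathsf G\mathsf a^i(\mathsf b+d_i)\mathsf a^{*l}\big)\,\operatorname{tr}\big(\mathsf a^{*(i-1-l)}\mathsf G\mathsf a^{j-1}\big),\qquad0\le l<i.$$

Only $l=i-j$ survives, with value $-m_in_{j-1}$. Thus

$$n_j=r\,n_{j-1}\Big(1-\sum_{i\ge j}m_i\Big)=r\,n_{j-1}\Big(\lambda n_0+\sum_{i<j}m_i\Big). \tag{13}$$

In regime (A), take a column $v$ of $V$ and set $O=a(v,Av,\dots,A^{T-1}v)$. Then $D=D'+OO^*$, with $D'$ independent of $v$, and

$$O^*(D+\lambda)^{-1}O=\Omega(1+\Omega)^{-1},\qquad\Omega=O^*(D'+\lambda)^{-1}O.$$

Concentration of Gaussian quadratic forms and phase invariance show that $\Omega_{ij}$ tends to $\delta_{ij}a^2\kappa^2n_j/\mu$. The column therefore contributes $\ell_j/\mu$ at lag $j$. These contributions are bounded by one and have the same law for all columns, so they can be summed.

In both regimes we obtain $m_j=\ell_j+d_jn_j$, and $N^{-1}\operatorname{Tr}[(D+\lambda)^{-1}D_S]$ tends to

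$$\sum_{j<T}(\ell_jq_j+n_j\epsilon_j).$$

**Long washout.** As $T\to\infty$, $d_j$ tends to $d$ and $\epsilon_j$ tends to $R(c_j(\mathbf q))_{>k}$. Both are bounded by $R(1)$. Equation (13) gives $n_j\le r^j/\lambda$, and $\ell_j\le a^2\kappa^2n_j$. By dominated convergence, every subsequential limit of the weights solves Eq. (4) with $Y_\infty=1$.

This solution is unique. All $n_j$ and $Y_j$ increase with $n_0$, and raising $n_0$ by $\delta$ raises $Y_\infty$ by at least $(\lambda+d)\delta$. Equation (5) follows for $\lambda>0$.

**No regularization.** Equation (1) gives

$$0\le\Theta_S|_{\lambda=0}-\Theta_S|_\lambda\le N-\operatorname{Tr}\Lambda(X).$$

The argument above, with the identity in place of $\mathsf E_S$, shows that the right side divided by $N$ tends to $\lambda n_0\le\lambda/d$. Since $n_j\le r^j/d$, the same compactness and uniqueness argument shows that the weights converge as $\lambda\downarrow0$ to the unique solution for $\lambda=0$. This proves Theorem 1. ∎

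For $\rho<1/2$, the norm $\|W\|$ tends to $2\rho<1$. The stationary response then lies within $2\|W\|^T\sqrt N$ of $x(T)$. Equation (11) and the preceding paragraph transfer the theorem to that response.

## Appendix C: Proof of Theorem 3

Equation (4) gives $1-Y_j=O(r^j)$ and $n_j=n_0r^j\prod_{i=1}^jY_i$. Hence $n_j\asymp r^j$ and $\ell_j=O(r^j)$.

Put $b(n)=\chi^n$ if $\chi<1$, and $b(n)=1/(n+1)$ if $\chi=1$. The map

$$H(\delta)=f(c_*)-f(c_*-\delta)=\chi\delta-\tfrac12f''(c_*)\delta^2+O(\delta^3)$$

is increasing and strictly concave on $[0,c_*]$, with $f''(c_*)>0$. Its iterates therefore satisfy $H^{n}(\delta)\asymp b(n)$ for fixed $\delta\in(0,c_*]$. These are the classical survival estimates for branching processes [20]. Since $r<\chi$,

$$\sum_{j\le\tau}r^j\,\frac{b(\tau-j)}{(\tau-j+1)^i}\asymp\frac{b(\tau)}{(\tau+1)^i},\qquad i=0,1. \tag{14}$$

**First-order profile.** If only lag $\tau$ is repeated, then $c_j=f^{\tau-j}(p)=O(r^{\tau-j})$ for $j\le\tau$, where the power denotes iteration. Since $R(c)=O(c^3)$, Eq. (5) gives $\theta_1(\tau)=O(r^\tau)$. The term $j=\tau$ is at least $n_\tau\sum_{n>k+1}F_np^n$, which gives the matching lower bound.

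**Complementary profile.** Switching $q_\tau$ from one to zero in $\mathbf q=\mathbf 1$ lowers $c_j$ by $H^{\tau-j}(p)$ for $j\le\tau$. Also $R(c_*)-R(c_*-\delta)\asymp\delta$. If all degrees are retained in Eq. (5), the resulting change is of order $b(\tau)$ by Eq. (14).

The omitted monomials have degree at most $k$. The total weight of those containing $q_\tau$ is at most $2^k$ times the change caused by setting $q_\tau=0$ in $\mathbf q=(\frac12,\frac12,\dots)$. That change is $O(\chi_1^\tau)$, where $\chi_1=f'(c(1/2))\in(r,\chi)$. Hence $\bar\theta(\tau)\asymp b(\tau)$.

**Balanced profile, lower bound.** Setting $q_j=0$ for all $j\ge n$ lowers $c_j$ by $H^{n-j}(c_*)$ for $j\le n$. Thus the sets $I$ with $\max I\ge n$ have total weight $O(b(n))$.

Choose a large constant integer $K$. The sets with $\tau\in I$ and $\max I<K\tau$ then carry at least half of $\bar\theta(\tau)$. They satisfy $|I|\le K\tau$, so $\varphi(\tau)\ge\bar\theta(\tau)/(2K\tau)$.

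**Balanced profile, upper bound.** Let $\eta_i$ be independent Bernoulli variables with mean $s$. Let $\eta^+$ and $\eta^-$ have the entry at $\tau$ replaced by one and zero. Since $\int_0^1s^{|I|-1}ds=1/|I|$,

$$\varphi(\tau)=\int_0^1\mathbb E\big[\theta(\eta^+)-\theta(\eta^-)\big]\,ds\le\ell_\tau+R'(1)\sum_{j\le\tau}n_j\int_0^1\mathbb E\,\delta_j\,ds,$$

where $\delta_j=c_j(\eta^+)-c_j(\eta^-)$ and $\delta_\tau=p$.

Convexity and $c_i\le c_*$ give $\delta_{i-1}\le H(\delta_i)\le\chi\delta_i$. If $i<\tau$ and $\eta_i=0$, then $c_i\le c_*-p$. In that case $\delta_{i-1}\le\chi_2\delta_i$, with $\chi_2=f'(c_*-p)<\chi$.

Put $n=\tau-j$. Use $H$ for the first $\lceil n/2\rceil$ steps and the linear bounds for the others. This gives

$$\int_0^1\mathbb E\,\delta_j\,ds\le C\,b(\lceil n/2\rceil)\int_0^1\big(s\chi+(1-s)\chi_2\big)^{\lfloor n/2\rfloor}ds\le C'\,\frac{b(n)}{n+1}.$$

Equation (14) yields $\varphi(\tau)=O(b(\tau)/\tau)$. ∎
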